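\documentclass[12pt,tightenlines,eqsecnum,nofootinbib,amsmath,amssymb,aps,prd]{revtex4-1}

\newtheorem{theorem}{Theorem}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\U}{\mathcal{U}}

\begin{document}

\title{Uniqueness of the Fock quantization of scalar fields with unitary dynamics in spacetimes without symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A free scalar field in a nonstationary spacetime admits infinitely many inequivalent Fock representations. In several homogeneous cosmologies, Bianchi I among them, one equivalence class has been selected by demanding a vacuum invariant under the spatial symmetries and a nontrivial unitary dynamics. We prove that no symmetry is needed, either of the background or of the vacuum. In every smooth, globally hyperbolic spacetime with compact spatial sections, of any dimension, there is exactly one class of time-dependent families of Fock representations that have unitary dynamics and vary slowly. Slow variation is a differentiability condition on the equal-time two-point functions. It replaces the qualitative requirement of nontriviality, and its Sobolev exponent is optimal. The selected class is that of the pure quasifree Hadamard states, and so it does not depend on the foliation. As an application, we show that in up to three spatial dimensions a local scaling of the field can make the dynamics unitary on a fixed Fock space if and only if the foliation is shear free.
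\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Predictions about quantum fields in the early Universe start from a representation of the canonical commutation relations. A field has infinitely many inequivalent representations, even of the Fock type. In a stationary spacetime, time-translation invariance and positivity of the energy decide among them \cite{stationary}. A cosmological spacetime has no such invariance, and a realistic one has no exact spatial symmetry either.

One successful criterion combines invariance of the vacuum under the spatial symmetries with unitary implementability of the dynamics. It selects a unique equivalence class in the Gowdy model \cite{gowdy}, and for fields with a time-dependent mass on compact ultrastatic backgrounds of up to three spatial dimensions \cite{mass}. The latter case covers isotropic cosmologies after a scaling of the field, which the criterion also fixes \cite{scaling}. A review can be found in Ref.~\cite{review}.

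Cortez, Elizaga Navascu\'es, Mart\'in-Benito, Mena Marug\'an, Olmedo, and Velhinho extended the criterion to Bianchi I spacetimes by letting the annihilation and creation variables depend explicitly on time \cite{bianchi}. Their method was later carried over to Kantowski-Sachs geometries \cite{ks}, and it underlies recent work on black hole perturbations \cite{darboux}. These results have two restrictions. First, the dynamics and the competing vacua must be diagonal in one common, time-independent basis of modes. Second, since any vacuum transported by the evolution gives a unitary dynamics, some time dependences must be forbidden. Reference \cite{bianchi} discards cancellations between the oscillating terms of the beta coefficients, on the grounds that they would trivialize the evolution. We will see that such cancellations can occur without any change in the dominant dynamics, so that a quantitative condition is needed.

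In general spacetimes, the evolution usually fails to be unitary on a fixed Fock space \cite{failure}. Agullo and Ashtekar restored unitarity by using one representation for each time, with ultraviolet regularity as the additional input that selects the physical ones \cite{aa} (see also Ref.~\cite{mo}). Giddings and Perkins studied the same selection problem by local comparison with flat space \cite{gp}. On compact sections, the pure quasifree Hadamard states are known to be mutually equivalent, and equivalent to adiabatic vacua of high enough order \cite{wald,equiv}. What has been missing, as far as we know, is a derivation of this class from unitarity, with no short-distance behavior prescribed.

Here we give that derivation. We call a family of vacua \emph{slow} if, for some $n$, its suitably normalized equal-time two-point functions have $n$ continuous time derivatives in the Sobolev space of order $-n$. We prove that, in any smooth spacetime foliated by compact Cauchy surfaces, the slow families with unitary dynamics form exactly one equivalence class. The competing vacua may mix modes arbitrarily, and they need not be bounded with respect to any reference vacuum. We then show that this class is the Hadamard one, that uniqueness fails in every background if $-n$ is lowered by any amount, and that shear is the obstruction to achieving unitarity with a local scaling.

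Several ingredients come from earlier work. The reference representation is obtained with the pseudodifferential construction of Junker \cite{junker} and of G\'erard, Oulghazi, and Wrochna \cite{gow}, and we claim no novelty for its existence. The idea of integrating the unitarity condition over a set of times on which it holds uniformly goes back to Refs.~\cite{gowdy,mass}, where it is used mode by mode. Our characterization of Hadamard states is related to that of Fewster and Verch, who used finite fluctuations of Wick squares on ultrastatic slabs \cite{fv}. The new part is the uniqueness argument, which averages the whole covariance of the vacuum and relies only on the positivity of the frequency operator and on purity.

Section~\ref{sec:class} describes the classical system, and Sec.~\ref{sec:fock} its Fock representations and the selection criterion. Section~\ref{sec:uni} contains the uniqueness theorem and its consequences, and Sec.~\ref{sec:concl} the conclusions. Two appendixes give the asymptotic analysis of the dynamics and the specialization to Bianchi I.

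\section{Classical test scalar field in a spatially compact background}\label{sec:class}

Let $M=\mathbb{I}\times\Sigma$, where $\mathbb{I}$ is an open interval and $\Sigma$ is a compact manifold without boundary, of dimension $d\geq1$. The metric is
\begin{equation}\label{metric}
ds^2=-N^2(t,x)dt^2+h_{ij}(t,x)dx^idx^j,
\end{equation}
with arbitrary smooth lapse $N>0$ and spatial metric $h_{ij}$. Any smooth foliation by compact spacelike Cauchy surfaces takes this form when the leaves are identified along their normals. We consider a real field obeying $(\Box-V)\phi=0$, where $V$ is any smooth real function on $M$. This allows for a mass and a coupling to the curvature.

Fix $t_0\in\mathbb{I}$. Let $d\Sigma$ be the volume element of $h(t_0)$, and $v\,d\Sigma$ that of $h(t)$. With a dot denoting $\partial_t$, the momentum and the symplectic form are
\begin{equation}
\pi=\frac{v}{N}\dot\phi,\qquad \Omega=\int_\Sigma d\Sigma\,(\phi\pi'-\pi\phi').
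\end{equation}
The evolution from $t_0$ to $t$ is a symplectic automorphism $E_t$ of the space $\Gamma$ of smooth Cauchy data.

\subsection{Mode expansion}\label{sec:modes}

We use modes only to measure regularity, since the dynamics will mix them. Let $\Delta$ be the Laplace-Beltrami operator of $h(t_0)$ and $\Lambda=(1-\Delta)^{1/2}$. Choose a real orthonormal basis with $\Lambda e_j=\lambda_je_j$. By Weyl's law, $\lambda_j$ is bounded above and below by positive multiples of $j^{1/d}$. The Sobolev space $H^\sigma$ has norm $\|\Lambda^\sigma u\|$, where $\|\cdot\|$ is the norm of $\Hi=L^2(\Sigma,d\Sigma)$. The variable
\begin{equation}\label{u}
u=\Lambda^{1/2}\phi+i\Lambda^{-1/2}\pi
\end{equation}
identifies $\Gamma$ with $C^\infty(\Sigma,\mathbb{C})$. We take the product $\langle\cdot,\cdot\rangle$ of $\Hi$ antilinear in its first entry and write $(u,u')=\Re\langle u,u'\rangle$. Then
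\begin{equation}
\Omega(u,u')=\Im\langle u,u'\rangle=(iu,u').
\end{equation}

For real $\sigma$, let $\K^\sigma$ be the space of continuous real bilinear forms $\mu$ on $\Gamma$ such that
\begin{equation}\label{Knorm}
\|\mu\|_\sigma^2=\sum_{j,k}(\lambda_j+\lambda_k)^{2\sigma}\sum_{c,c'\in\{1,i\}}\mu(c\,e_j,c'e_k)^2<\infty.
\end{equation}
This says that the four real kernels of $\mu$ belong to $H^\sigma(\Sigma\times\Sigma)$. Every continuous form lies in some $\K^{-m}$. We identify a real-linear operator $X$ with the form $(\cdot,X\cdot)$. Then $\K^0$ consists of the Hilbert-Schmidt operators on $\Hi$. For $\sigma\geq0$, one has $X\in\K^\sigma$ if and only if $\Lambda^\sigma X$ and $X\Lambda^\sigma$ are Hilbert-Schmidt. The bounded operators embed continuously in $\K^{-n}$ for $n>d/2$, because $\sum_j\lambda_j^{-2n}$ is then finite.

We say that a real-linear operator has \emph{order} $m$ if it is bounded from $H^\sigma$ to $H^{\sigma-m}$ for all $\sigma$, and that it is \emph{smoothing} if this holds for every $m$. A \emph{smooth family of order $m$} is one that is $C^\infty$ in $t$ in each of these operator norms. If $T$ and $T'$ have orders $m,m'\geq0$, then
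\begin{equation}\label{mapping}
\mu\mapsto\mu(T\cdot,T'\cdot)\quad\text{is bounded from }\K^\sigma\text{ to }\K^{\sigma-m-m'},
\end{equation}
and this map is smooth in $t$ for smooth families. To see it, note that
\begin{equation}\label{intersection}
H^\sigma(\Sigma\times\Sigma)=(H^\sigma\otimes\Hi)\cap(\Hi\otimes H^\sigma),\qquad\sigma\geq0,
\end{equation}
and that this space is contained in $H^m\otimes H^{\sigma-m}$ if $\sigma\geq m$. Hence $T\otimes1$ lowers the Sobolev order by at most $m$ when $\sigma\geq m$. Duality gives the same for $\sigma\leq0$, and interpolation for the remaining values. We abbreviate $\mu\circ T=\mu(T\cdot,T\cdot)$.

\subsection{Classical canonical transformation}\label{sec:trans}

Set $\rho=(v/N)^{1/2}$ and introduce the canonical pair
\begin{equation}\label{qp}
q=\rho\phi,\qquad p=\frac{\pi}{\rho}+\dot\rho\,\phi.
\end{equation}
The equations of motion become $\dot q=p$ and $\dot p=-Dq$, with
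\begin{equation}
Dq=-\frac1\rho\nabla_i\Big(Nvh^{ij}\partial_j\frac q\rho\Big)+\Big(N^2V-\frac{\ddot\rho}{\rho}\Big)q,
\end{equation}
where $\nabla$ is the connection of $h(t_0)$. The operator $D$ is real and symmetric on $\Hi$. Its principal symbol is $N^2|\xi|_h^2=N^2h^{ij}\xi_i\xi_j$.

In Appendix~\ref{appA} we construct smooth families of real symmetric pseudodifferential operators $w\geq1$ and $y$, of orders one and zero, such that $w$ has principal symbol $N|\xi|_h$ and $B=w+iy$ solves
\begin{equation}\label{riccati}
i\dot B+B^2-D=R,
\end{equation}
where $R$ is a smooth family of smoothing operators. Define
\begin{equation}\label{avar}
a=w^{1/2}q+iw^{-1/2}(p-yq)=:S^0_tu.
\end{equation}
The map $S_t^0$ is symplectic because $w$ and $y$ are symmetric. Both $S^0_t$ and its inverse are smooth families of order zero.

\subsection{Classical dynamics}\label{sec:dyn}

The equation of motion couples $a$ to its complex conjugate only through a smoothing operator, and this coupling can be removed. The result, derived in Appendix~\ref{appA}, is
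\begin{equation}\label{diag}
E_t=S_t^{-1}U_tS_{t_0},\qquad \dot U_t=-i\omega_tU_t,\qquad U_{t_0}=1.
\end{equation}
Here $S_t$ is a symplectic automorphism of $\Gamma$, and $S_t^{\pm1}-(S_t^0)^{\pm1}$ are smooth families of smoothing operators. The frequency operator $\omega_t$ is a smooth family of complex-linear, self-adjoint pseudodifferential operators of order one, with principal symbol $N|\xi|_h$ and $\omega_t\geq1$.

The propagator $U_t$ is unitary on $\Hi$. Its derivatives $\partial_t^lU_t^{\pm1}$ have order $l$, and are locally bounded and strongly continuous as maps from $H^\sigma$ to $H^{\sigma-l}$. From Eq.~\eqref{mapping} and the density of finite mode sums, we get
\begin{equation}\label{loss}
\mu\in\K^\sigma\quad\Longrightarrow\quad \mu\circ U_t^{-1}\in C^n(\mathbb{I},\K^{\sigma-n})\quad\text{for all }n\geq0.
\end{equation}

\section{Fock quantization}\label{sec:fock}

\subsection{General Fock representations}\label{sec:general}

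A Fock representation is fixed by a complex structure $J$ or, equivalently, by the real inner product $\mu=\Omega(\cdot,J\cdot)$. We work with $\mu$, since $J$ need only exist on a completion of $\Gamma$. By a \emph{vacuum} we mean any real inner product on $\Gamma$ that satisfies the purity condition
\begin{equation}\label{pure}
\mu(u,u)=\sup_{u'\neq0}\frac{\Omega(u,u')^2}{\mu(u',u')}.
\end{equation}
The associated state assigns the value $\exp[-\mu(u,u)/4]$ to the Weyl operator labeled by $u$. All pure quasifree states with vanishing one-point function arise in this way \cite{kw,wald}.

Let $\Hi_\mu$ be the completion of $\Gamma$ with respect to $\mu$. We use Shale's criterion in the following form \cite{shale,wald}. Two vacua give unitarily equivalent representations, written $\mu\sim\mu'$, if and only if they define equivalent norms and $\mu'=\mu(\cdot,(1+K)\cdot)$ with $K$ Hilbert-Schmidt on $\Hi_\mu$. Composition with a symplectic automorphism of $\Gamma$ maps vacua to vacua and preserves this relation. The product $(\cdot,\cdot)$ is itself a vacuum, which we denote by $\mathbf{1}$.

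We need two consequences of purity. First, Eq.~\eqref{pure} expresses the norm of $\mu$ as a pointwise finite supremum of continuous linear functionals on the Fr\'echet space $\Gamma$. By the Banach-Steinhaus theorem, $\mu$ is continuous. Thus \emph{every vacuum belongs to some $\K^{-m}$}, and $\Hi_\mu$ is separable.

Second, define the \emph{anomalous part} of a symmetric form as
\begin{equation}\label{anom}
\mu^{\rm a}(u,u')=\tfrac12\left[\mu(u,u')-\mu(iu,iu')\right].
\end{equation}
Suppose that a vacuum satisfies $\mu(u,u)\geq c\|u\|^2$ with $c>0$. Then Eq.~\eqref{pure} gives $\mu(u,u)\leq\|u\|^2/c$. So $\mu=(\cdot,A\cdot)$, with $A$ positive, bounded, and boundedly invertible, and Eq.~\eqref{pure} reads $A=-iA^{-1}i$. The anomalous part is therefore $A^{\rm a}=(A-A^{-1})/2$, and the functional calculus gives
\begin{equation}
A-1=A^{\rm a}+A^{\rm a}\Big[1+\tfrac12(A+A^{-1})\Big]^{-1}A^{\rm a}.
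\end{equation}
The middle factor in the last term is bounded. For any vacuum and any $\sigma\geq0$, we conclude that
\begin{equation}\label{fromanom}
\mu\geq c\,\mathbf{1}\ \text{ and }\ \mu^{\rm a}\in\K^\sigma\quad\Longrightarrow\quad\mu-\mathbf{1}\in\K^\sigma\ \text{ and }\ \mu\sim\mathbf{1}.
\end{equation}

\subsection{Unitarity of the dynamics}\label{sec:criterion}

A time-dependent choice of annihilation and creation variables determines a family of vacua $\mu_t$, $t\in\mathbb{I}$, each referred to the Cauchy data at its own time. The Bogoliubov transformation between the variables at $t_0$ and at $t$ is unitarily implementable if and only if
\begin{equation}\label{unitary}
\mu_t\circ E_t\sim\mu_{t_0}.
\end{equation}
We say that the family has \emph{unitary dynamics} if this holds for all $t$. This is the notion used in Refs.~\cite{bianchi,aa}. The family is \emph{conserved} if $\mu_t\circ E_t=\mu_{t_0}$, in which case it describes a single Heisenberg state. Every vacuum generates a conserved family, so Eq.~\eqref{unitary} alone selects nothing.

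We call a family \emph{slow} if there are an integer $n\geq0$ and a nonempty open interval $I\subset\mathbb{I}$, however short, such that
\begin{equation}\label{slow}
\mu_t\in C^n(I,\K^{-n}).
\end{equation}
This condition involves neither the field equation nor a reference state. By Eq.~\eqref{mapping}, it is preserved by smooth families of canonical transformations of order zero. In particular, it does not depend on the metric used to define $\Lambda$. It holds in each of the following cases.
\begin{enumerate}
\item[(a)] $\mu_t=\mu\circ T_t$, where $\mu$ is \emph{any} fixed vacuum and $T_t$ is a smooth family of canonical transformations of any finite order, local or not. Indeed, $\mu_t$ is then smooth in one fixed space $\K^{-m}$. In this case, Eq.~\eqref{unitary} says that the transformed evolution $T_tE_tT_{t_0}^{-1}$ is unitary on the Fock space of $\mu$.
\item[(b)] The complex structures are bounded on $\Hi$ and of class $C^n$ in the operator norm, with $n>d/2$.
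\item[(c)] There are $m$ and $\delta<1$ such that $\mu_t\in C^l(I,\K^{-m-\delta l})$ for all $l$. One takes $n\geq m/(1-\delta)$.
\end{enumerate}
Case (c) explains the name. Modes of wave number $k$ oscillate at a rate of order $k$, and their vacuum is allowed to change at any rate $k^\delta$ with $\delta<1$.

\subsection{Reference representation}\label{sec:ref}

As reference family we take
\begin{equation}\label{ref}
\breve\mu_t=\mathbf{1}\circ S_t.
\end{equation}
It is slow by case (a). It is conserved because of Eq.~\eqref{diag} and the unitarity of $U_t$. The variables $S_tu$ evolve on a fixed Fock space with the second quantization of $U_t$.

By Eqs.~\eqref{qp}, \eqref{avar}, and \eqref{diag}, the two-point function of $\phi$ in this state is, up to a smooth function, the kernel of
\begin{equation}
\tfrac12\,\rho_t^{-1}w_t^{-1/2}\,U_tU_{t'}^{-1}\,w_{t'}^{-1/2}\rho_{t'}^{-1}.
\end{equation}
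Its singularities propagate along null geodesics with a single sign of the frequency. This is the microlocal form of the Hadamard condition \cite{radz}, and it is the standard way in which a solution of Eq.~\eqref{riccati} yields a Hadamard state \cite{junker,gow}. We use this fact only to identify the selected class in Sec.~\ref{sec:hadamard}.

\section{Uniqueness of the Fock representation}\label{sec:uni}

We have found one slow family with unitary dynamics. Our main result is that, up to equivalence, there is no other.

\begin{theorem}\label{main}
In any spacetime of the form \eqref{metric}, every slow family of vacua with unitary dynamics satisfies $\mu_t\sim\breve\mu_t$ for all $t\in\mathbb{I}$.
\end{theorem}

We first derive an estimate for time averages, and then apply it to the unitarity condition.

\subsection{Time averages}\label{sec:average}

Consider the two-particle propagator and its generator,
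\begin{equation}
\U_t=U_t\otimes U_t,\qquad L_t=\omega_t\otimes1+1\otimes\omega_t,\qquad\partial_t\U_t^{-1}=i\,\U_t^{-1}L_t.
\end{equation}
In this subsection, $\mathsf{H}^\sigma$ stands for $H^\sigma(\Sigma\times\Sigma)$. By Secs.~\ref{sec:modes} and \ref{sec:dyn}, $\U_t^{-1}$ is locally bounded and strongly continuous on each $\mathsf{H}^\sigma$, and $L_t$ is a smooth family of bounded maps from $\mathsf{H}^{\sigma+1}$ to $\mathsf{H}^\sigma$.

These last maps are invertible. Since $\omega_t\geq1$ is elliptic, the domain of $\omega_t^\sigma$ is $H^\sigma$ for $\sigma\geq0$. The two terms of $L_t$ commute and are both positive. Hence the domain of $L_t^\sigma$ is the intersection of the domains of their $\sigma$th powers, which is $\mathsf{H}^\sigma$ by Eq.~\eqref{intersection}. By duality, the whole Sobolev scale coincides with the scale defined by the powers of $L_t\geq2$. So $L_t^{-1}:\mathsf{H}^\sigma\to\mathsf{H}^{\sigma+1}$ is bounded for all real $\sigma$, and it is smooth in $t$ because $L_t$ is.

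Let $Z_t$ be a $C^1$ function with values in $\mathsf{H}^\sigma$ and compact support in $\mathbb{I}$. Then $\U_t^{-1}L_t^{-1}Z_t$ is $C^1$ in $\mathsf{H}^\sigma$, and the integral of its derivative vanishes. This gives
\begin{equation}
\int dt\;\U_t^{-1}Z_t=i\int dt\;\U_t^{-1}\,\partial_t\big(L_t^{-1}Z_t\big).
\end{equation}
The function $\partial_t(L_t^{-1}Z_t)$ has one time derivative fewer than $Z_t$, and one Sobolev order more. Repeating the step $n$ times, we obtain, for every real $\sigma$ and for compactly supported $Z$,
\begin{equation}\label{gain}
Z_t\in C^n(\mathbb{I},\mathsf{H}^{\sigma-n})\quad\Longrightarrow\quad\int dt\;\U_t^{-1}Z_t\in\mathsf{H}^\sigma.
\end{equation}

\subsection{Proof of uniqueness}\label{sec:proof}

Let $\mu_t$ satisfy Eqs.~\eqref{unitary} and \eqref{slow}. Define $\nu_t=\mu_t\circ S_t^{-1}$ and $\nu=\nu_{t_0}$. By Eqs.~\eqref{mapping} and \eqref{diag},
\begin{equation}
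\nu_t\in C^n(I,\K^{-n}),\qquad\nu_t\circ U_t\sim\nu.
\end{equation}
We show in three steps that $\nu\sim\mathbf{1}$.

\emph{Step 1: a time average is a Hilbert-Schmidt perturbation of $\nu$.} Shale's criterion gives
\begin{equation}
\nu_t\circ U_t=\nu(\cdot,(1+K_t)\cdot),
\end{equation}
where $K_t$ is symmetric and Hilbert-Schmidt on $\Hi_\nu$, and $1+K_t$ is positive and invertible. Choose an orthonormal basis of $\Hi_\nu$ contained in $\Gamma$. The matrix elements of $K_t$ are continuous on $I$, since $\nu_t$ is continuous in $\K^{-n}$ and $U_tu$ is continuous in $H^n$ for $u\in\Gamma$. The Hilbert-Schmidt norm of $K_t$ is therefore lower semicontinuous. The sets of times where it is at most $1,2,\ldots$ are closed in $I$ and cover it. By Baire's theorem, one of them contains an open interval $I'$.

Take a smooth function $\chi\geq0$ with compact support in $I'$ and unit integral, and set
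\begin{equation}\label{mean}
\bar\nu=\int dt\,\chi(t)\,\nu_t\circ U_t=\nu(\cdot,(1+\bar K)\cdot),\qquad\bar K=\int dt\,\chi(t)K_t.
\end{equation}
On $I'$ the family $K_t$ is bounded in Hilbert-Schmidt norm, and hence weakly continuous. So $\bar K$ is well defined and Hilbert-Schmidt. For nonzero $x\in\Hi_\nu$, the number $\nu(x,(1+\bar K)x)$ is the average of a strictly positive function. Thus $1+\bar K$ is injective and, $\bar K$ being compact, invertible. It follows that $\bar\nu$ and $\nu$ define equivalent norms. We do not need $\bar\nu$ to be pure.

\emph{Step 2: the anomalous part of the average belongs to $\K^0$.} Definition \eqref{anom} implies $\nu_t^{\rm a}(iu,u')=\nu_t^{\rm a}(u,iu')$. So $\nu_t^{\rm a}$ is the real part of the complex bilinear form $\nu_t^{\rm a}(u,u')-i\nu_t^{\rm a}(iu,u')$, and we can write
\begin{equation}
\nu_t^{\rm a}(u,u')=\Re\langle Z_t,u\otimes u'\rangle,\qquad Z_t\in C^n\big(I,H^{-n}(\Sigma\times\Sigma)\big).
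\end{equation}
Since $U_t$ is complex linear and unitary,
\begin{equation}\label{meananom}
\bar\nu^{\rm a}(u,u')=\Re\Big\langle\int dt\;\U_t^{-1}\chi(t)Z_t\,,\,u\otimes u'\Big\rangle.
\end{equation}
Equation \eqref{gain} with $\sigma=0$ gives $\bar\nu^{\rm a}\in\K^0$. In particular, $\bar\nu^{\rm a}$ is bounded on $\Hi$.

\emph{Step 3: purity fixes the rest.} Let $u\in\Gamma$ with $\|u\|=1$. Using Eq.~\eqref{pure} and the two previous steps, we find constants $c_1,c_2>0$, independent of $u$, such that
\begin{align}
1=\Omega(u,iu)^2&\leq\nu(u,u)\,\nu(iu,iu)\leq c_1\,\bar\nu(u,u)\,\bar\nu(iu,iu)\nonumber\\
&=c_1\,\bar\nu(u,u)\left[\bar\nu(u,u)-2\bar\nu^{\rm a}(u,u)\right]\leq c_1\,\bar\nu(u,u)\left[\bar\nu(u,u)+c_2\right].
\end{align}
Thus $\bar\nu(u,u)$ is bounded away from zero, and so $\nu\geq c\,\mathbf{1}$ for some $c>0$. By Sec.~\ref{sec:general}, the norms of $\Hi_\nu$ and $\Hi$ are then equivalent, and the two spaces have the same Hilbert-Schmidt forms. Step 1 now gives $\bar\nu-\nu\in\K^0$. Hence
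\begin{equation}
\nu^{\rm a}=\bar\nu^{\rm a}-(\bar\nu-\nu)^{\rm a}\in\K^0,
\end{equation}
and Eq.~\eqref{fromanom} yields $\nu\sim\mathbf{1}$.

This means that $\mu_{t_0}\sim\breve\mu_{t_0}$. For any other time, Eq.~\eqref{unitary} gives $\mu_t\sim\mu_{t_0}\circ E_t^{-1}\sim\breve\mu_{t_0}\circ E_t^{-1}=\breve\mu_t$. This proves Theorem~\ref{main}.

The quantum dynamics is unique as well. Fock representations are irreducible, so the unitary maps between two admissible families intertwine their evolution operators up to a phase.

\subsection{Relation with the Hadamard condition}\label{sec:hadamard}

For a single Heisenberg state, slowness is also necessary, and the same holds at every level of regularity.

\begin{theorem}\label{states}
Let $\mu_t$ be a conserved family of vacua and $\sigma\geq0$. Then $\mu_{t_0}-\breve\mu_{t_0}\in\K^\sigma$ if and only if $\mu_t\in C^n(I,\K^{\sigma-n})$ for some $n$ and some nonempty open interval $I$. In particular, the state is unitarily equivalent to a Hadamard vacuum if and only if $\mu_t$ is slow. It is itself Hadamard if and only if $\mu_t\in C^\infty(I,\K^{-m})$ for some $m$ and $I$.
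\end{theorem}

Suppose first that the difference lies in $\K^\sigma$, so that $\nu-\mathbf{1}\in\K^\sigma$. For a conserved family,
\begin{equation}\label{consnu}
\nu_t=\mathbf{1}+(\nu-\mathbf{1})\circ U_t^{-1}.
\end{equation}
By Eq.~\eqref{loss}, this belongs to $C^n(\mathbb{I},\K^{\sigma-n})$ for every $n>\sigma+d/2$, and so does $\mu_t$. Conversely, a family in $C^n(I,\K^{\sigma-n})$ is slow, so $\nu\geq c\,\mathbf{1}$ by Theorem~\ref{main}. Conservation gives $\bar\nu=\nu$. Equations \eqref{meananom} and \eqref{gain} then imply $\nu^{\rm a}\in\K^\sigma$, and Eq.~\eqref{fromanom} gives $\nu-\mathbf{1}\in\K^\sigma$.

The statement about unitary equivalence follows from the case $\sigma=0$ and Theorem~\ref{main}. For the last one, recall that a state is Hadamard if and only if its two-point function differs from a Hadamard one by a smooth function \cite{radz}. In terms of Cauchy data, this says that $\nu-\mathbf{1}\in\K^\sigma$ for all $\sigma$. If it holds, Eq.~\eqref{consnu} is smooth in $\K^{-m}$ for $m>d/2$. If instead we know that $\mu_t$ is smooth in some $\K^{-m}$, we apply the first statement to each $\sigma$, with $n\geq\sigma+m$. This proves Theorem~\ref{states}.

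The Hadamard condition makes no reference to a foliation. The reference state of one foliation is therefore equivalent to that of any other, and all foliations select the same representation of the spacetime field.

\subsection{Optimality of the criterion}\label{sec:sharp}

Condition \eqref{slow} cannot be relaxed in the Sobolev scale.

\begin{theorem}\label{sharp}
In every spacetime of the form \eqref{metric}, there is a continuum of pairwise inequivalent conserved families that belong to $C^n(\mathbb{I},\K^{-n-\epsilon})$ for all $n>d/2$ and all $\epsilon>0$. Their complex structures are of class $C^l$ in the operator norm for every integer $l\leq d/2$.
\end{theorem}

To construct them, let
\begin{equation}
Xu=\Lambda^{-d/2}(1+\ln\Lambda)^{-1/2}u^*,\qquad A_s=e^{sX},\qquad s\in\mathbb{R},
\end{equation}
where $*$ is complex conjugation. The operator $X$ is bounded, is symmetric with respect to $(\cdot,\cdot)$, and anticommutes with $i$. So $A_s=-iA_s^{-1}i$, and $A_s$ is a vacuum. Consider the conserved families $\mu_t^s=A_s\circ(U_t^{-1}S_t)$.

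The eigenvectors of $X$ are $e_j$ and $ie_j$, with eigenvalues $\pm x_j$, where $x_j^2$ is comparable to $1/(j\ln j)$ for large $j$. Since $\sum_jx_j^2$ diverges, $A_s-A_{s'}$ is not Hilbert-Schmidt for $s\neq s'$, and the families are inequivalent. On the other hand, $\sum_j\lambda_j^{-2\epsilon}x_j^2$ converges. Thus $A_s-1\in\K^{-\epsilon}$, and the stated Sobolev regularity follows from Eqs.~\eqref{consnu} and \eqref{loss}.

Finally, the truncations of $A_s-1$ to finitely many modes converge to it in the norm of operators from $H^\sigma$ to $H^{\sigma+d/2}$, thanks to the logarithm. For each truncation, the corresponding family $U_t(A_s-1)U_t^{-1}$ is smooth in the operator norm of $\Hi$. Each time derivative costs one order, so the derivatives up to order $d/2$ converge locally uniformly when the truncation is removed. Composition with $S_t$ preserves this regularity, and Theorem~\ref{sharp} follows.

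In three spatial dimensions, then, two continuous derivatives of the complex structure in the operator norm guarantee uniqueness, and one does not.

\subsection{Local scalings and shear}\label{sec:shear}

The canonical transformation of Ref.~\cite{bianchi} is nonlocal, and its authors expected that a local one would suffice in certain shear-free Bianchi III backgrounds. Theorem~\ref{main} allows us to decide this for test scalar fields in general. Consider the local transformations $T_t$ given by
\begin{equation}\label{local}
\phi'=F\phi,\qquad\pi'=\frac{\pi}{F}+G\phi,
\end{equation}
with $F>0$ and $G$ smooth functions on $M$. They extend those of Ref.~\cite{scaling}, which depend only on time. The foliation is shear free if and only if $h(t)=e^{2\psi}h(t_0)$ for some function $\psi$ on $M$.

\begin{theorem}\label{shear}
If the evolution of $(\phi',\pi')$ is unitary in some fixed Fock representation, then the foliation is shear free and $Fe^{-(d-1)\psi/2}$ is independent of time. Conversely, if $d\leq3$ and these two conditions hold, there exist $G$ and a fixed Fock representation in which that evolution is unitary.
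\end{theorem}

Let $\mu'_t=\breve\mu_t\circ T_t^{-1}$. If a fixed vacuum $\mu$ implements the evolution, then $\mu\circ T_t$ is slow and has unitary dynamics. By Theorem~\ref{main}, $\mu'_t\sim\mu$ for all $t$. Conversely, if the $\mu_t'$ are all equivalent, conservation of $\breve\mu_t$ shows that $\mu=\mu'_{t_0}$ implements the evolution. So we only have to decide whether $\mu'_t-\mu'_{t_0}\in\K^0$ for all $t$.

Equations \eqref{qp} and \eqref{local} give $q=\theta\phi'$ and $p=\pi'/\theta+\zeta q$, with $\theta=\rho/F$ and $\zeta=\dot\rho/\rho-FG/\rho^2$. By Eq.~\eqref{avar}, up to a smooth kernel the quadratic form of $\mu'_t$ is
\begin{equation}\label{primed}
\langle\phi',w'\phi'\rangle+\langle\pi'-y'\phi',(w')^{-1}(\pi'-y'\phi')\rangle,\qquad w'=\theta w\theta,\quad y'=\theta(y-\zeta)\theta.
\end{equation}
In the normalization \eqref{u}, its momentum-momentum block is $\Lambda^{1/2}(w')^{-1}\Lambda^{1/2}$. A compact classical pseudodifferential operator of order zero has vanishing principal symbol. Equivalence at all times therefore requires the principal symbol $\theta^2N|\xi|_h$ of $w'$ to be time independent.\footnote{For $F=1$, this is the necessary condition that Giddings and Perkins found with a local approximation \cite{gp}. They left the question of sufficiency open.} This forces $h(t)=e^{2\psi}h(t_0)$. Then $v=e^{d\psi}$, and the symbol equals $e^{(d-1)\psi}F^{-2}|\xi|_{h(t_0)}$, which proves the first statement.

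For the converse, separate Eq.~\eqref{riccati} into real and imaginary parts. Modulo smoothing operators,
\begin{equation}
w^2=D+\dot y+y^2,\qquad\dot w+wy+yw=0.
\end{equation}
By the second relation, $y$ has principal symbol $-\frac12\partial_t\ln(N|\xi|_h)$. Without shear this equals $-\frac12\partial_t\ln(Ne^{-\psi})$, which does not depend on $\xi$. We choose $G$ so that $\zeta$ is this function. Then $y'$ has order $-1$.

Next, regard the operators as acting on half-densities. Their principal symbols $\sigma_P$ and subprincipal symbols ${\rm sub}\,P$ obey \cite{hormander}
\begin{equation}
{\rm sub}(PQ)=\sigma_P\,{\rm sub}\,Q+\sigma_Q\,{\rm sub}\,P+\frac1{2i}\{\sigma_P,\sigma_Q\}.
\end{equation}
We have ${\rm sub}\,D=0$, as for any real symmetric differential operator of second order. Since $w^2-D$ has order zero, $2\sigma_w\,{\rm sub}\,w=0$. The Poisson brackets cancel in $\theta w\theta$, so ${\rm sub}\,w'=0$ too. Thus $w'_t-w'_{t_0}$ has vanishing principal and subprincipal symbols, and is of order $-1$. In the normalization \eqref{u}, every block of $\mu'_t-\mu'_{t_0}$ then has order $-2$. Such operators are Hilbert-Schmidt for $d\leq3$, because $\sum_j\lambda_j^{-4}$ is finite. This proves Theorem~\ref{shear}.

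\section{Conclusions}\label{sec:concl}

We have shown that unitary dynamics selects a unique class among the slow families of Fock representations of a scalar field, in every smooth spacetime foliated by compact Cauchy surfaces. Compared with the Bianchi I result \cite{bianchi} and its Kantowski-Sachs counterpart \cite{ks}, we need neither homogeneity, nor decoupled modes, nor invariance of the vacuum, nor a particular dimension. For a fixed Fock space and a smooth change of variables of finite order, slowness is automatic. On smooth backgrounds, the invariance hypothesis can therefore be dropped from the uniqueness theorems of Refs.~\cite{gowdy,mass} with nothing put in its place.

The selected class is the Hadamard one, although the criterion prescribes no short-distance singularity. The exponent in the slowness condition is optimal in every background. We have also seen that, when there is shear, no local scaling makes the dynamics unitary in any fixed Fock representation, while for $d\leq3$ the absence of shear is enough, even in inhomogeneous spacetimes.

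Our assumptions set the limits of these results. The background is smooth, whereas the mode-by-mode analyses need only finitely many derivatives. The vacua are pure quasifree states defined on all smooth Cauchy data, which for mode-diagonal ones means coefficients of at most polynomial growth. Compactness of the sections is used throughout, and we make no claim about the noncompact case.

\appendix

\section{Asymptotic analysis of the dynamics}\label{appA}

This appendix adapts the construction of Refs.~\cite{junker,gow} to our variables. Let $\Psi^m$ denote the classical pseudodifferential operators of order $m$ on $\Sigma$ that depend smoothly on $t$. They are smooth families of order $m$ in the sense of Sec.~\ref{sec:modes}. Besides the symbol calculus and asymptotic summation, we use three standard facts \cite{hormander,seeley,gow}. Let $P\in\Psi^1$ be symmetric, with positive principal symbol.
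\begin{enumerate}
\item[(i)] Locally uniformly in $t$, one has $P\geq c_1\Lambda-c_2$ with $c_1,c_2>0$.
\item[(ii)] If $P\geq1$, then $P^s\in\Psi^s$ for every real $s$.
\item[(iii)] If $r$ is a smooth family of real-linear operators of order zero, the equation $\dot a=(-iP+r)a$ has an invertible propagator. It and its inverse are locally bounded and strongly continuous on every $H^\sigma$. By the equation itself, their $l$th time derivatives have order $l$.
\end{enumerate}
By (i), we can achieve $P\geq1$ by adding a real, symmetric, smoothing family. Locally in time it suffices to add $(c_2+1)$ times the projector on the modes with $c_1\lambda_j\leq c_2+1$. These local choices are glued with a partition of unity on $\mathbb{I}$.

\subsection{Solution of the Riccati equation}

Choose real symmetric operators $B_0\in\Psi^1$ and $Q\in\Psi^{-1}$, with principal symbols $N|\xi|_h$ and its inverse. Define recursively
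\begin{equation}
R_n=i\dot B_n+B_n^2-D,\qquad C_n=-\tfrac14(QR_n+R_nQ),\qquad B_{n+1}=B_n+C_n.
\end{equation}
All these operators equal their transposes with respect to the bilinear pairing $\int d\Sigma\,uu'$, and $R_0\in\Psi^1$. If $R_n\in\Psi^{1-n}$, then $C_n\in\Psi^{-n}$ and
\begin{equation}
R_{n+1}=(R_n+B_nC_n+C_nB_n)+C_n^2+i\dot C_n\in\Psi^{-n},
\end{equation}
since the principal symbols cancel inside the parentheses. Let $B$ be an asymptotic sum of $B_0+\sum_nC_n$, averaged with its transpose. It solves Eq.~\eqref{riccati}. Its real and imaginary parts $w$ and $y$ are real symmetric operators, and $y\in\Psi^0$. Adding a smoothing family as above, we obtain $w\geq1$ while $R$ remains smoothing.

\subsection{Diagonalization of the evolution}

Let $B^*=w-iy$, so that $w^{1/2}a=B^*q+ip$. The equations of motion and the complex conjugate of Eq.~\eqref{riccati} give
\begin{equation}
\partial_t(B^*q+ip)=-iB^*(B^*q+ip)+iR^*q.
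\end{equation}
Since $q=w^{-1/2}\Re a$, it follows that
\begin{equation}
\dot a=\Big[\partial_t(w^{-1/2})\,w^{1/2}-iw^{-1/2}B^*w^{1/2}\Big]a+iw^{-1/2}R^*w^{-1/2}\,\Re a.
\end{equation}
The antilinear part of this generator is smoothing. Its complex-linear part is anti-Hermitian, because the flow preserves $\Omega=\Im\langle\cdot,\cdot\rangle$, and has principal symbol $-iN|\xi|_h$. After adding and subtracting a smoothing family, we can write
\begin{equation}\label{aeq}
\dot a=-i\omega_ta+r_ta,
\end{equation}
with $\omega_t\in\Psi^1$ self-adjoint, $\omega_t\geq1$, and $r_t$ a smooth family of real-linear smoothing operators.

Let $\tilde E_t=S^0_tE_t(S^0_{t_0})^{-1}$ be the propagator of Eq.~\eqref{aeq}, and $U_t$ the propagator with $r_t$ removed. Then $\partial_t(\tilde E_t^{-1}U_t)=-\tilde E_t^{-1}r_tU_t$, so that
\begin{equation}
U_t\tilde E_t^{-1}=1-U_t\left[\int_{t_0}^tdt'\,\tilde E_{t'}^{-1}r_{t'}U_{t'}\right]U_t^{-1}.
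\end{equation}
By (iii), the last term is a smooth family of smoothing operators. The same argument applies to the inverse $\tilde E_tU_t^{-1}$. Therefore $S_t=U_t\tilde E_t^{-1}S_t^0$ is symplectic, satisfies $S_tE_tS_{t_0}^{-1}=U_t$, and has the properties stated in Sec.~\ref{sec:dyn}.

\section{Back to the Bianchi I cosmology}\label{appB}

We adopt here the notation of Ref.~\cite{bianchi}. The spatial sections are three-tori, $\tau$ is the harmonic time, and each real Fourier mode has dominant frequency $kb_{\tilde k}(\tau)$, where $b_{\tilde k}>0$ depends on $\vec k$ only through its direction. The zero mode plays no role. An invariant family is given by variables $a_{\vec k}=f_{\vec k}\tilde q_{\vec k}+g_{\vec k}\tilde p_{\vec k}$, where $(\tilde q_{\vec k},\tilde p_{\vec k})$ are the rescaled modes of that work, and its quadratic form is $2\sum|a_{\vec k}|^2$.

The passage from our variable $u$ to $k^{1/2}\tilde q_{\vec k}+ik^{-1/2}\tilde p_{\vec k}$ is a smooth family of order zero, as is its inverse. So the family is slow if and only if, for some $n$ and on some interval,
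\begin{equation}\label{bslow}
k^{-n}\left(k^{-1}|f_{\vec k}|^2,\ \Re[f_{\vec k}g^*_{\vec k}],\ k|g_{\vec k}|^2\right)
\end{equation}
is a $C^n$ function of $\tau$ with values in the square summable sequences. The common phase of $f_{\vec k}$ and $g_{\vec k}$ is unrestricted. The massless choice $f_{\vec k}=\sqrt{k/2}$, $g_{\vec k}=i/\sqrt{2k}$, whose variables we call $a^0_{\vec k}$, is slow. Its Bogoliubov coefficients are \cite{bianchi}
\begin{equation}
\alpha^0_{\vec k}=e^{-ik\eta}+\mathcal{O}(k^{-1}),\qquad\beta^0_{\vec k}=\mathcal{O}(k^{-2}),\qquad\eta=\int_{\tau_0}^\tau d\tau'\,b_{\tilde k}(\tau'),
\end{equation}
so its dynamics is unitary. All the families admitted in Ref.~\cite{bianchi} are equivalent to this one, and hence lie in the class of Theorem~\ref{main}.

To see that a nontrivial dominant dynamics does not by itself imply uniqueness, take
\begin{equation}
a_{\vec k}=c_k\,a^0_{\vec k}+s_k\,e^{-2ik\eta}(a^0_{\vec k})^*,\qquad s_k=k^{-3/2},\qquad c_k=\sqrt{1+s_k^2}.
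\end{equation}
This family is invariant, and its coefficients $f_{\vec k}$ and $g_{\vec k}$ are smooth in time, with the same leading terms as the massless ones. Composing the Bogoliubov transformations, we find $\alpha_{\vec k}=e^{-ik\eta}+\mathcal{O}(k^{-1})$ and
\begin{equation}
\beta_{\vec k}=c_k^2\beta^0_{\vec k}-s_k^2e^{-2ik\eta}(\beta^0_{\vec k})^*+c_ks_k\left[e^{-2ik\eta}(\alpha^0_{\vec k})^*-\alpha^0_{\vec k}\right]=\mathcal{O}(k^{-2}).
\end{equation}
The dynamics is thus unitary, and its dominant part is unchanged. Yet $\sum_{\vec k}s_k^2$ diverges, so the representation is not equivalent to the massless one. The cancellation inside the square brackets is of the type that Ref.~\cite{bianchi} excludes by assumption. In our criterion the family fails because the $n$th derivative of the sequence \eqref{bslow} is of size $k^{-3/2}$, which is not square summable.

Finally, the proof of Theorem~\ref{main} also covers coupled fields on the torus with equations
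\begin{equation}\label{coupled}
\partial_\tau^2q_{\vec k}+\left[k^2b_{\tilde k}^2+W_{\vec k}(\tau)\right]q_{\vec k}=0.
\end{equation}
Here $q_{\vec k}$ has a fixed finite number of real components, and $W_{\vec k}$ is a real symmetric matrix. We assume that $W_{\vec k}$ and each of its time derivatives are bounded uniformly in $\vec k$ on compact time intervals. In Appendix~\ref{appA}, replace $\Psi^m$ with the sequences of matrices that are $\mathcal{O}(k^m)$ together with all their time derivatives, and take $B_0=Q^{-1}=kb_{\tilde k}$. These leading terms are multiples of the identity, so the recursion is unchanged, and facts (i)--(iii) hold matrix by matrix with uniform bounds. This gives Eq.~\eqref{diag}, and Secs.~\ref{sec:average} and \ref{sec:proof} apply as they stand. The coupled scalar and tensor perturbations of Bianchi I \cite{perturbations}, which Ref.~\cite{bianchi} proposed as the next case to study, are therefore covered on any interval where their equations take the form \eqref{coupled} with these bounds.

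\end{document}
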